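\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\nd}{\operatorname{nd}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}

\title[A product formula for anticanonical divisors]{A product formula for anticanonical divisors in algebraic fibre spaces}
\author{Claude}
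\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:X\to Y$ be an algebraic fibre space with very general fibre $F$. If $X$ is of Fano type, we prove the sharp inequality $\W(X)\le\W(F)\,\W(Y)$ for the weighted anti-canonical volume. In particular, a K-semistable Fano variety $X$ has anti-canonical volume at most that of $F\times Y$. For manifolds with a K\"ahler--Ricci soliton, equality characterizes products. We also prove an Iitaka-type inequality for the numerical dimension of pseudo-effective anti-canonical divisors.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:X\to Y$ be an algebraic fibre space with very general fibre $F$, and put $n=\dim X$, $d=\dim Y$ and $r=n-d$. For varieties of general type, Iitaka's inequality $\kappa(X)\ge\kappa(F)+\kappa(Y)$ has a quantitative form, Kawamata's product formula \cite{Ka}:
\[
\frac{\vol(K_X)}{n!}\ \ge\ \frac{\vol(K_F)}{r!}\cdot\frac{\vol(K_Y)}{d!}.
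\]
Chang \cite{Ch} found the anti-canonical counterpart of Iitaka's inequality. If $X$ is klt, $Y$ is $\bQ$-Gorenstein and the stable base locus of $-K_X$ does not dominate $Y$, then
\begin{equation}\label{chang}
\kappa(X,-K_X)\le\kappa(F,-K_F)+\kappa(Y,-K_Y).
\end{equation}
When $X$ is Fano, all three divisors are big, and \eqref{chang} only says that $n\le r+d$. The aim of this paper is to find the inequality that governs this case, that is, the anti-canonical counterpart of Kawamata's formula.

The invariant to use is the \emph{weighted volume} $\W$ of \cite{HL24,SZ}, recalled in Section 2. It satisfies $\W(X)\le\vol(-K_X)/n!$, with equality for a Fano variety exactly when it is K-semistable. For a Fano manifold, $\log\W(X)$ is, up to normalization, the supremum of Perelman's entropy over the K\"ahler metrics in $c_1(X)$ \cite{DS}.

\begin{theorem}[cf. Theorem \ref{main}]\label{i-main}
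Let $f:X\to Y$ be an algebraic fibre space and $(X,\Delta)$ a pair of Fano type with $K_X+\Delta$ $\bQ$-Cartier. Let $\Delta_Y$ be the discriminant divisor. Then
\[
\W(X,\Delta)\le\W(F,\Delta_F)\cdot\W(Y,\Delta_Y).
\]
Equality holds for every product of log Fano pairs.
\end{theorem}

No stability, smoothness or flatness is assumed. For ordinary volumes we get the following, where $\delta$ is the stability threshold.

\begin{corollary}[cf. Corollary \ref{volume}]\label{i-vol}
If $X$ is a klt Fano variety, then
\[
\min\{1,\delta(X)\}^d\,\frac{\vol(-K_X)}{n!}\ \le\ \frac{\vol(-K_F)}{r!}\cdot\frac{\vol(-K_Y)}{d!}.
\]
In particular, $\vol(-K_X)\le\vol(-K_{F\times Y})$ if $X$ is K-semistable.
\end{corollary}

Without stability, the ordinary volume cannot replace $\W$.

\begin{example}
The blow-up $X$ of $\bP^3$ at a point is a $\bP^1$-bundle over $\bP^2$. It has anti-canonical volume $56$, while $\bP^1\times\bP^2$ has volume $54$. On the other hand,
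\[
\W(X)=\min_{\xi\in\mathbb R}\int_{-1}^1\frac{(3+x)^2}{2}e^{-\xi x}\,dx\approx8.67<9=\W(\bP^1)\W(\bP^2).
\]
For the Fano manifolds $\bP_{\bP^d}(\cO\oplus\cO(d))$, the ratio of $\vol(-K_X)$ to $\vol(-K_{F\times Y})$ grows exponentially with $d$.
\end{example}

We determine the equality case for manifolds with a K\"ahler--Ricci soliton. These include all K\"ahler--Einstein and all toric Fano manifolds.

\begin{theorem}[cf. Theorem \ref{rigid}]
Let $X$ be a Fano manifold with a K\"ahler--Ricci soliton, and let $Y$ be $\bQ$-Gorenstein. Then $\W(X)=\W(F)\W(Y)$ if and only if $X\cong F\times Y$ over $Y$.
\end{theorem}

The proof of Theorem \ref{i-main} rests on two results. First, $\log\W$ is the maximal entropy of a probability measure with semipositive Ricci curvature, also on singular pairs (Theorem \ref{var}). Second, the direct image of such a measure has semipositive Ricci curvature, with an explicit lower bound (Theorem \ref{push}). The chain rule for entropy then gives the inequality.

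Outside the Fano case, \cite[Question 5.2]{Ch} asks whether the restricted base locus $\mathbf B_-$ can replace the stable base locus in \eqref{chang}. We prove the corresponding statement for the numerical dimension $\nd$, measured by the growth of volumes. It requires no effectivity assumption.

\begin{theorem}[cf. Theorem \ref{num}]\label{i-num}
Let $X$ be klt and $Y$ be $\bQ$-Gorenstein. If $\mathbf B_-(-K_X)$ does not surject onto $Y$, for instance if $-K_X$ is nef, then
\[
\nd(-K_X)\le\nd(-K_F)+\nd(-K_Y).
\]
\end{theorem}

The closest earlier results, and the ideas that we borrow, are the following.
\begin{itemize}
\item Ejiri and Gongyo \cite{EG} proved $\kappa(-K_{X/Y})\le\kappa(-K_F)$ for nef $-K_{X/Y}$, and numerical versions are in \cite{CCM,EIM}. Inequality \eqref{chang} was extended in \cite{BBC}. Our proof of Theorem \ref{i-num} uses the blow-up of a fibre from \cite{EG,Ch}, applied to many fibres at once.

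\item Fujita \cite{Fu} bounded the volume of a K-semistable Fano manifold by that of $\bP^n$. Li and Miao \cite{LM} applied his method to submanifolds with trivial normal bundle, which compares $X$ with $F\times\bP^d$. That argument sees only a neighbourhood of one fibre, so the bound does not involve $Y$.

\item Xu and Zhuang \cite{XZ} recently used fibrations of K-semistable Fano varieties to prove that the tangent sheaf is polystable. Their inequalities concern slopes, and their equality case also leads to products.

\item For Fano manifolds, the relation between entropy and $\W$ is due to \cite{TZZZ,He,DS}. Our singular version uses Berndtsson's convexity \cite{B15,BP} and the soliton degeneration of \cite{BLXZ,HL23,HL24}.

\item The model for Corollary \ref{i-vol} in convex geometry is Spingarn's inequality \cite{Sp}. It bounds the volume of a centred convex body by the product of the volumes of a central section and the complementary projection. Milman and Pajor \cite{MP} proved it using entropy.
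\end{itemize}

Section 2 recalls weighted volumes and the analytic results we need. Section 3 treats direct images of measures. Section 4 contains the entropy formula, the product formula and the equality case. Section 5, which is independent of Sections 3 and 4, treats the numerical dimension. Section 6 collects examples and questions.

\section{Preliminaries}

We work over $\bC$. An \emph{algebraic fibre space} is a surjective morphism with connected fibres between normal projective varieties, and we assume $0<d<n$. A \emph{pair} $(X,\Delta)$ is a normal projective variety with an effective $\bQ$-divisor. We write $A_{X,\Delta}$ for log discrepancies, $|dz|^2$ for Lebesgue measure, and $dd^c=\frac{i}{2\pi}\partial\bar\partial$.

\subsection{Weighted volumes.}
Let $(X,\Delta)$ be \emph{log Fano}, meaning that it is klt and $L=-(K_X+\Delta)$ is ample. Put $R_m=H^0(X,mL)$, where $m$ is always sufficiently divisible. Let $v$ be a quasi-monomial valuation, possibly trivial, and $(s_j)$ a basis of $R_m$ compatible with the filtration defined by $v$. The numbers $v(s_j)/m$ are nonnegative and bounded independently of $m$, and the limit
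\[
I(v)=\lim_{m\to\infty}m^{-n}\sum_je^{-v(s_j)/m}
\]
exists; see \cite[Section 2.1]{BLXZ}.

\begin{definition}
For $\ep\ge0$ put $\W_\ep(X,\Delta)=\inf_v e^{A_{X,\Delta}(v)}\bigl(\ep+I(v)\bigr)$. The weighted volume is $\W=\W_0$.
\end{definition}

Clearly $\W_\ep$ decreases to $\W$ as $\ep\to0$. In the notation of \cite{HL24,BLXZ} we have $\W=e^{h(X,\Delta)}L^n/n!$. The infimum defining $\W$ is attained, and $\W\le L^n/n!$ with equality if and only if $(X,\Delta)$ is K-semistable; see \cite[Section 2.2]{BLXZ}.

A pair $(X,\Delta)$ is \emph{of Fano type} if $(X,\Delta')$ is log Fano for some $\Delta'\ge\Delta$. By \cite{BCHM}, it has an \emph{anti-canonical model}: a birational contraction to a log Fano pair $(X^a,\Delta^a)$ with the same spaces $R_m$. We define $\W_\ep(X,\Delta)=\W_\ep(X^a,\Delta^a)$. The inequality
\begin{equation}\label{discr}
A_{X^a,\Delta^a}(Q)\le A_{X,\Delta}(Q)
\end{equation}
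holds for all prime divisors $Q$ on $X$, and for all divisors over $X$ if $K_X+\Delta$ is $\bQ$-Cartier.

In the situation of Theorem \ref{i-main}, the \emph{discriminant} is $\Delta_Y=\sum_P(1-c_P)P$. Here $c_P$ is the log canonical threshold of $f^*P$ with respect to $(X,\Delta)$ over the generic point of the prime divisor $P$. The pair $(F,\Delta_F)$ is of Fano type by restriction. So is $(Y,\Delta_Y)$. Indeed, choose a klt boundary $\Delta'\ge\Delta$ with $K_X+\Delta'\sim_\bQ-f^*H$ and $H$ ample. Then \cite[Theorem 4.1]{A} gives a klt boundary $\Theta$ with $K_Y+\Theta\sim_\bQ-H$, and $\Theta\ge\Delta_Y$ by its construction.

\subsection{Anti-canonical measures.}

\begin{definition}
A probability measure $\mu$ on $X_\reg$ is admissible for $(X,\Delta)$ if in every chart $\mu=e^{-u}|dz|^2$, where $u$ is plurisubharmonic (psh), $dd^cu\ge[\Delta]$, and $u$ is smooth on a dense Zariski open subset of $X$. On that subset we put $\omega_\mu=dd^cu$, and we define
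\[
\rho_\mu=\frac{\omega_\mu^n/n!}{\mu},\qquad \cH_\ep(\mu)=\int\log(\ep+\rho_\mu)\,d\mu\quad(\ep>0).
\]
\end{definition}

Thus $\cH_\ep$ is a truncated entropy. Since $\log(\ep+\rho)\ge\log\ep$, Fatou's lemma gives
\begin{equation}\label{fatou}
\liminf_k\cH_\ep(\mu_k)\ge\cH_\ep(\mu)
\end{equation}
whenever $\mu_k\to\mu$ in $C^2_{\rm loc}$ on an open set of full $\mu$-measure.

Suppose $(X,\Delta)$ is log Fano. A local generator $\sigma$ of $mL$ is a section of $-mK_X$ with divisor $m\Delta$. The function $\phi=u-\frac1m\log|\sigma|^2$ is psh and independent of the chart, so it extends over the singular locus by normality. Hence every admissible measure comes from a psh weight $\phi$ on $L$. We write $\mu_\phi$ for the probability measure defined by $\phi$. If $q:\wt X\to X$ is a log resolution and $K_{\wt X}+\Gamma=q^*(K_X+\Delta)$, then in coordinates adapted to $\Gamma$ we have
\begin{equation}\label{local}
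\mu_\phi=e^{-\phi\circ q-h}\prod_i|z_i|^{-2\gamma_i}\,|dz|^2,
\end{equation}
where $h$ is pluriharmonic and $\gamma_i<1$ are the coefficients of $\Gamma$.

We call a psh weight \emph{tame} if it is locally bounded, and smooth and strictly psh on a dense Zariski open set. We call it \emph{regular} if it is strictly psh on $X_\reg$ and is the sum of a Fubini--Study weight, a constant, and a smooth function with compact support in $X_\reg$. We use the same words for $\mu_\phi$.

If $(X,\Delta)$ is of Fano type, its admissible measures are the same as those of $(X^a,\Delta^a)$. This follows from \eqref{discr}, \eqref{local} and the extension of psh functions across codimension two. A regular measure on $(X,\Delta)$ means a regular measure on $(X^a,\Delta^a)$.

\subsection{Direct images and solitons.}
We use the following rank one case of the positivity of direct images, applied to the line bundle $E-K_{V/T}$.

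\begin{theorem}[{\cite[Theorem 0.1]{BP}, \cite[Theorem 21.1]{HPS}}]\label{bp}
Let $V\to T$ be a smooth projective morphism with connected fibres over a domain $T\subset\bC$. Let $E\ge0$ be a divisor containing no fibre, with $h^0(V_t,E|_{V_t})=1$ for all $t$. Let $\mu_t$ be measures on $V_t$ of the local form $|s_E|^2e^{-\varphi(z,t)}|dz|^2$, where $s_E$ is an equation of $E$ and $\varphi$ is psh. If $\mu_t(V_t)$ is finite and continuous in $t$, then $-\log\mu_t(V_t)$ is subharmonic.
\end{theorem}

The measure \eqref{local} has this form with $E=-\lfloor\Gamma\rfloor$, since the fractional part of $\Gamma$ can be absorbed into $\varphi$.

A \emph{special degeneration} of a log Fano pair is the central fibre of a $\bQ$-Gorenstein test configuration all of whose fibres are log Fano. We allow the trivial one.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{BLXZ}, \cite{HL23,HL24}}]\label{sol}
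After two special degenerations, every log Fano pair $(X,\Delta)$ becomes a pair with a K\"ahler--Ricci soliton. The measure $\mu$ of this soliton is tame, $\log\rho_\mu$ is bounded, and
\[
\int\log\rho_\mu\,d\mu=\log\W(X,\Delta).
\]
If $(X,\Delta)$ already has a soliton, the degenerations can be taken trivial.
\end{theorem}

We explain how to read this from the references. Let $v$ compute $\W$. The first degeneration is $\operatorname{Proj}\operatorname{gr}_vR$, with the vector field $\xi$ given by the grading; a rational perturbation of $\xi$ realizes it by a test configuration. The second degeneration is equivariant. The soliton has bounded potential and is a smooth K\"ahler metric on a dense Zariski open set \cite{BWN,HL23}. Its equation is $e^{-\theta}\omega_\mu^n/n!=C\mu$. Here $\theta$ is the bounded Hamiltonian of $\xi$ for the canonical lifting to $L$, so that $\int\theta\,d\mu=0$. The weights of this lifting in degree $m$ are $v(s_j)-mA_{X,\Delta}(v)$. The Duistermaat--Heckman formula therefore gives $C=e^{A_{X,\Delta}(v)}I(v)=\W(X,\Delta)$.

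\section{Positivity of the direct image measure}

Let $f:(X,\Delta)\to Y$ be as in Theorem \ref{i-main}, and let $\mu$ be a regular measure. Put $\nu=f_*\mu$, and let $\mu_y$ be the conditional probability measure on the fibre $X_y$. On a dense Zariski open set $X^\circ$, the form $\omega_\mu$ is K\"ahler and $f$ is a submersion of manifolds. We identify $dd^cu$ with the Levi form of $u$. For $x\in X^\circ$, define the quotient hermitian form on $T_{f(x)}Y$ by
\[
c_x(\eta)=\min\{\omega_\mu(\xi):\xi\in T_xX,\ df(\xi)=\eta\}.
\]
Part (2) below is a singular version of the curvature estimate in \cite{B11}.

\begin{theorem}\label{push}
With this notation:
\begin{enumerate}
\item $\mu_y$ is admissible for $(X_y,\Delta|_{X_y})$ for general $y$;
\item $\nu$ is smooth near a general point $y$, and $\omega_\nu(y)\ge\int_{X_y}c_x\,d\mu_y(x)$;
\item $\nu$ is admissible for $(Y,\Delta_Y)$.
\end{enumerate}
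\end{theorem}

\begin{proof}
Take a common log resolution $\pi:\wt X\to X$, $q:\wt X\to X^a$, and write $K_{\wt X}+\Gamma=q^*(K_{X^a}+\Delta^a)$. By \eqref{discr} we have $\pi_*\Gamma\ge\Delta$, so $E=-\lfloor\Gamma\rfloor$ is effective and $\pi$-exceptional. Shrinking $X^\circ$, we regard it as an open subset of $\wt X\setminus\operatorname{Supp}\Gamma$.

Choose a dense open set $Y^\circ\subset Y_\reg$ over which $(\wt X,\Gamma)$ is log smooth. We may assume that for $y\in Y^\circ$ the fibre $X_y$ is normal and meets $X^\circ$, and that $E|_{\wt X_y}$ is exceptional over $X_y$. Then $h^0(\wt X_y,E|_{\wt X_y})=1$. Restricting \eqref{local} to $\wt X_y$ proves (1).

Write $\nu=e^{-\psi}|dt|^2$ in coordinates $t$ on $Y_\reg$. Over $Y^\circ$, the singular factors in \eqref{local} involve only fibre coordinates, and the remaining factor is smooth. Differentiating under the integral shows that $\psi$ is smooth on $Y^\circ$.

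For (2), fix $y\in Y^\circ$ and $0\ne\eta\in T_yY$. Restrict the family $\wt X$ to a small disc through $y$ with coordinate $t$ and $\partial_t=\eta$ at $t=0$, and call the total space $V$. Let $\chi$ be a smooth function with compact support in $V\cap X^\circ$ such that $0\le\chi(x)<c_x(\eta)$ on $V_0\cap X^\circ$. At points of $V_0\cap X^\circ$, the Levi form of $u-\chi|t|^2$ is
\[
\xi\longmapsto\omega_\mu(\xi)-\chi\,|dt(\xi)|^2.
\]
It is positive definite by the definition of $c_x$. After shrinking the disc, $u-\chi|t|^2$ is therefore psh near the support of $\chi$. Theorem \ref{bp} shows that
\[
\psi(t)-\log\int_{V_t}e^{\chi|t|^2}d\mu_t=\psi(t)-|t|^2\int\chi\,d\mu_y+o(|t|^2)
\]
is subharmonic. Hence $\psi_{t\bar t}(0)\ge\int\chi\,d\mu_y$. Letting $\chi$ increase to $c_x(\eta)$ proves (2). In particular, $\psi$ is psh on $Y^\circ$.

For (3), let $P$ be a prime divisor on $Y$. Let $Q$ be a divisor over $X$ which dominates $P$ and computes $c_P$. Put $b=\operatorname{ord}_Q(f^*P)$ and $a=A_{X^a,\Delta^a}(Q)$, so that $a/b\le c_P$ by \eqref{discr}. At a general point of $Q$ there are coordinates in which $P=\{t_1=0\}$ and the map to $Y$ is $t=(z_1^b,z_2,\dots,z_d)$. In this chart $\mu\ge C^{-1}|z_1|^{2a-2}|dz|^2$. Pushing forward, we get, for small $t$,
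\[
\nu\ge C_1^{-1}|t_1|^{2a/b-2}|dt|^2\ge C_1^{-1}|t_1|^{2c_P-2}|dt|^2.
\]
So $\psi-(1-c_P)\log|t_1|^2$ is bounded above near a general point of $P$, and extends there as a psh function. Extending across the remaining set of codimension two gives $dd^c\psi\ge[\Delta_Y]$.
\end{proof}

\section{The anti-canonical product formula}

We begin by showing that the weighted volume bounds the entropy of every admissible measure. The weight may be unbounded, as it often is for the direct image measure of Section 3.

\begin{proposition}\label{upper}
If $(X,\Delta)$ is of Fano type and $\mu$ is admissible, then $\cH_\ep(\mu)\le\log\W_\ep(X,\Delta)$ for every $\ep>0$.
\end{proposition}

\begin{proof}
We may assume that $(X,\Delta)$ is log Fano. Write $\mu=\mu_\phi$, fix a quasi-monomial valuation $v$, and put $A(v)=A_{X,\Delta}(v)$. Let $R'_m\subset R_m$ be the Hilbert space of sections with $\int|s|^2e^{-m\phi}d\mu<\infty$. Choose an orthonormal basis $(s_j)_{j\ge1}$ of $R_m'$ compatible with $v$, and set
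\[
b_j=|s_j|^2e^{-m\phi},\quad\lambda_j=\frac{v(s_j)}m\quad(j\ge1),\qquad b_0=\ep m^n,\quad\lambda_0=0.
\]
Define the functions $B=\sum_{j\ge0}b_j$ and $\lambda=B^{-1}\sum_{j\ge0}\lambda_jb_j$.

\emph{Step 1: $\liminf m^{-n}B\ge\ep+\rho_\mu$ almost everywhere.}
This is the usual peak section argument. Let $U\subset X_\reg\setminus\operatorname{Supp}\Delta$ be a dense affine open set on which $\phi$ is smooth. It is enough to treat $x\in U$ with $\omega_\mu(x)>0$. Choose coordinates and a frame $e$ of $L$ at $x$ such that $\phi=\sum a_i|z_i|^2+O(|z|^3)$. Let $\chi$ be a cut-off function with small support, equal to $1$ near $x$. The Gaussian integral gives
\[
\|\chi e^m\|^2=(1+o(1))\,m^{-n}\rho_\mu(x)^{-1}.
\]
On $U$, sections of $mL$ are $n$-forms with values in $-(m+1)K_U$, which has the psh weight $(m+1)u$. By the $L^2$ estimate of \cite{Dem}, there is a solution of $\bar\partial w=\bar\partial(\chi e^m)$ on $U$ with $\|w\|^2=O(e^{-cm})$ for some $c>0$. The mean value inequality on a ball of radius $m^{-1/2}$ shows that $w(x)$ is also exponentially small.

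The holomorphic section $s=\chi e^m-w$ is square integrable against $e^{-(m+1)u}|dz|^2$, so it extends to a section of $-mK_X$. Along a component of $\Delta$ with coefficient $a$, it vanishes to order greater than $(m+1)a-1$, hence to order at least $ma$. Thus $s\in R'_m$, and
\[
\sum_{j\ge1}b_j(x)\ge\frac{|s(x)|^2e^{-m\phi(x)}}{\|s\|^2}=(1+o(1))\,m^n\rho_\mu(x).
\]

\emph{Step 2: $\int\lambda\,d\mu\le A(v)+o(1)$.}
For $t\in\mathbb R$ put
\[
\phi_t=\frac1m\log\Bigl(b_0e^{m\phi}+\sum_{j\ge1}e^{tm\lambda_j}|s_j|^2\Bigr),\qquad\Phi(t)=-\log\int e^{\phi-\phi_t}d\mu.
\]
The weight $\phi_{\operatorname{Re}\tau}$ is psh on $X\times\bC$. Theorem \ref{bp}, applied on a log resolution, shows that $\Phi$ is convex.

Choose the resolution so that $v$ is monomial, with weights $w_i\ge0$, in coordinates as in \eqref{local}. Then $A(v)=\sum w_i(1-\gamma_i)$. For $t\ge0$ and a small fixed $c>0$, consider the polydisc $\Omega_t=\{|z_i|^2\le ce^{-tw_i}\}$. Taylor expansion shows that $e^{tm\lambda_j}|s_j|^2$ is bounded on $\Omega_t$ independently of $t$. As $\phi$ is locally bounded above, $\phi_t$ is bounded above on $\Omega_t$ independently of $t$. Therefore
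\[
e^{-\Phi(t)}\ge c_m\int_{\Omega_t}\prod|z_i|^{-2\gamma_i}|dz|^2=c'_me^{-tA(v)}
\]
with $c_m,c_m'>0$. By convexity, $\Phi'(0)\le A(v)$. For large $m$ we have $B\ge1$, so this gives
\[
\int\lambda B^{-1/m}d\mu\le A(v)\int B^{-1/m}d\mu\le A(v).
\]
The claim follows, because $\lambda$ is uniformly bounded and
\[
0\le\int(1-B^{-1/m})\,d\mu\le\frac1m\log\int B\,d\mu=O\Bigl(\frac{\log m}m\Bigr).
\]

\emph{Step 3.}
Convexity of the exponential gives $Be^{-\lambda}\le\sum_{j\ge0}e^{-\lambda_j}b_j$. We take logarithms, integrate and use Jensen's inequality:
\[
\int\log\frac B{m^n}\,d\mu\le\int\lambda\,d\mu+\log\Bigl(\ep+m^{-n}\sum_{j\ge1}e^{-\lambda_j}\Bigr).
\]
The basis $(s_j)$ extends to a compatible basis of $R_m$, so the last term is at most $\log(\ep+I(v))+o(1)$. The integrand on the left is at least $\log\ep$. By Fatou's lemma and the first two steps, $\cH_\ep(\mu)\le A(v)+\log(\ep+I(v))$.
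\end{proof}

For the opposite inequality, we transport the soliton of Theorem \ref{sol} back to $X$.

\begin{proposition}\label{degen}
Let $(X_0,\Delta_0)$ be a special degeneration of a log Fano pair $(X,\Delta)$, and let $\mu_0$ be a tame measure on it. Then $\sup_\mu\cH_\ep(\mu)\ge\cH_\ep(\mu_0)$, where $\mu$ runs over the regular measures on $(X,\Delta)$.
\end{proposition}

\begin{proof}
Let $(\mathcal X,\mathcal D)\to\mathbb A^1$ be the test configuration, and let $\phi_{FS}$ be a Fubini--Study weight on $-(K_{\mathcal X/\mathbb A^1}+\mathcal D)$. Write $\mu_0=\mu_\phi$. Choose a nonzero section $s$ of $-m(K_{X_0}+\Delta_0)$ such that $U=\{s\ne0\}$ is smooth and disjoint from $\Delta_0$, and $\phi$ is smooth and strictly psh on $U$. Using a regularized maximum, put
\[
\phi_{\eta,C}=\wt{\max}\Bigl\{(1-\eta)\phi+\frac\eta m\log|s|^2,\ \phi_{FS}-C\Bigr\}.
\]
As $\phi$ is bounded, this weight equals $\phi_{FS}-C$ near $X_0\setminus U$, so it is regular. Let $C\to\infty$ and then $\eta\to0$. The weights converge smoothly to $\phi$ on compact subsets of $U$. The total masses before normalization converge by dominated convergence, since a small negative power of $|s|$ is integrable on a klt pair. By \eqref{fatou}, we may thus assume that $\phi=\phi_{FS}+g$ is regular, with $g$ compactly supported in $U$.

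Extend $g$ to a smooth function with compact support in the smooth locus of $\mathcal X\to\mathbb A^1$. For small $t\ne0$, the weight $\phi_{FS}+g$ is regular on $X_t\cong X$. The associated measures, before normalization, converge smoothly on compact subsets of $U$. By \eqref{fatou}, applied in a smooth trivialization of the family near such subsets, it remains to show that no mass escapes as $t\to0$.

The pair $(\mathcal X,\mathcal D+X_0)$ is plt by inversion of adjunction. Take a log resolution, and cover its central fibre by finitely many charts with coordinates $z_0,\dots,z_n$ in which $t=\prod z_i^{b_i}$ and $b_0>0$. If the chart meets the strict transform of $X_0$, let this be $\{z_0=0\}$. The measure on the fibre over $t$ is a smooth positive multiple of
\[
|z_0|^{2a_0}\prod_{i=1}^n|z_i|^{2a_i-2}|dz_i|^2,
\]
where $a_i$ is the log discrepancy of $\{z_i=0\}$ for the plt pair. All $a_i$ are positive, except that $a_0=0$ for the strict transform of $X_0$. The fibre projects to $(z_1,\dots,z_n)$ with degree at most $b_0$. So if $a_i>0$, the set $\{|z_i|<\zeta\}$ has mass $O(\zeta^{2a_i})$, uniformly in $t$. Outside these sets the family is smooth and the measures converge uniformly. Hence the total masses converge.
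\end{proof}

\begin{theorem}\label{var}
For every pair $(X,\Delta)$ of Fano type and every $\ep>0$,
\[
\log\W(X,\Delta)\le\sup_{\mu\ \rm regular}\cH_\ep(\mu)\le\sup_{\mu\ \rm admissible}\cH_\ep(\mu)\le\log\W_\ep(X,\Delta).
\]
In particular, both suprema tend to $\log\W(X,\Delta)$ as $\ep\to0$.
\end{theorem}

\begin{proof}
The soliton given by Theorem \ref{sol} for $(X^a,\Delta^a)$ has $\cH_\ep\ge\log\W(X,\Delta)$. Applying Proposition \ref{degen} twice gives the first inequality. The last one is Proposition \ref{upper}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $f:X\to Y$ be an algebraic fibre space with very general fibre $F$, and let $(X,\Delta)$ be of Fano type with $K_X+\Delta$ $\bQ$-Cartier. Then
\[
\W(X,\Delta)\le\W(F,\Delta_F)\,\W(Y,\Delta_Y)\le\W(F,\Delta_F)\,\W(Y).
\]
The first inequality is an equality for a product of log Fano pairs.
\end{theorem}

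\begin{proof}
Let $\mu$ be a regular measure, and use the notation of Section 3. For $x\in X^\circ$ and $y=f(x)$ general, put
\[
k(x)=\frac{c_x^d/d!}{\nu(y)}.
\]
The determinant of a positive hermitian form is the product of the determinants of its restriction to a subspace and of the quotient form. Hence
\begin{equation}\label{chain}
\rho_\mu(x)=\rho_{\mu_y}(x)\,k(x).
\end{equation}
The function $\det^{1/d}$ is concave and increasing on positive hermitian forms. So Theorem \ref{push}(2) gives
\begin{equation}\label{mink}
\int_{X_y}k^{1/d}\,d\mu_y\le\rho_\nu(y)^{1/d}.
\end{equation}

By \eqref{chain}, we have $\ep^{d+1}+\rho_\mu\le(\ep+\rho_{\mu_y})(\ep+k^{1/d})^d$. Jensen's inequality and \eqref{mink} now give
\begin{align*}
\int_{X_y}\log(\ep^{d+1}+\rho_\mu)\,d\mu_y&\le\cH_\ep(\mu_y)+d\log\bigl(\ep+\rho_\nu(y)^{1/d}\bigr)\\
&\le\cH_\ep(\mu_y)+\log\bigl(\ep+\rho_\nu(y)\bigr)+(d-1)\log(1+\ep),
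\end{align*}
where the second line is H\"older's inequality.

The very general fibres, with their boundaries, are conjugate under automorphisms of $\bC$, so they all have the same $\W_\ep$. Thus $\cH_\ep(\mu_y)\le\log\W_\ep(F,\Delta_F)$ for almost every $y$, by Theorem \ref{push}(1) and Proposition \ref{upper}. Likewise $\cH_\ep(\nu)\le\log\W_\ep(Y,\Delta_Y)$, by Theorem \ref{push}(3). Integrating against $\nu$, we obtain
\[
\cH_{\ep^{d+1}}(\mu)\le\log\W_\ep(F,\Delta_F)+\log\W_\ep(Y,\Delta_Y)+(d-1)\log(1+\ep).
\]
Take the supremum over $\mu$, apply Theorem \ref{var}, and let $\ep\to0$. This proves the first inequality. The second follows from Theorem \ref{var}, since a measure admissible for $(Y,\Delta_Y)$ is admissible for $(Y,0)$.

A product of log Fano pairs degenerates in two steps to the product of their soliton degenerations. The product of the two soliton measures is tame, and its function $\rho$ is the product of those of the factors. Propositions \ref{degen} and \ref{upper} then give the reverse inequality.
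\end{proof}

\begin{corollary}\label{volume}
Suppose that $(X,\Delta)$ is log Fano, and put $\delta=\min\{1,\delta(X,\Delta)\}$. Then
\[
\delta^d\,\vol(-K_X-\Delta)\le\binom nd\vol(-K_F-\Delta_F)\,\vol(-K_Y-\Delta_Y).
\]
\end{corollary}

\begin{proof}
If $\delta=1$, the pair is K-semistable and $\W(X,\Delta)=\vol(-K_X-\Delta)/n!$. We apply Theorem \ref{main} and bound the other two weighted volumes by volumes.

If $\delta<1$, then by \cite[Theorems 1.2 and 1.8]{LXZ} the number $\delta$ is rational, and there is an effective $G\sim_\bQ-K_X-\Delta$ such that $(X,\Delta+(1-\delta)G)$ is a K-semistable log Fano pair. Passing to this pair multiplies the volumes on $X$ and $F$ by $\delta^n$ and $\delta^r$, and does not decrease the discriminant.
\end{proof}

\begin{theorem}\label{rigid}
Let $X$ be a Fano manifold with a K\"ahler--Ricci soliton, and let $f:X\to Y$ be an algebraic fibre space with $Y$ $\bQ$-Gorenstein. Then $\W(X)=\W(F)\W(Y)$ if and only if $X\cong F\times Y$ over $Y$. If $X$ is K\"ahler--Einstein, these conditions are also equivalent to $\vol(-K_X)=\vol(-K_{F\times Y})$.
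\end{theorem}

\begin{proof}
Products satisfy both equalities. In the K\"ahler--Einstein case, equality of volumes gives $\W(X)\ge\W(F)\W(Y)$. So by Theorem \ref{main}, it is enough to show that $\W(X)=\W(F)\W(Y)$ forces a product.

Let $\mu$ be the measure of the soliton, which is regular. Let $Y^\circ\subset Y_\reg$ be a dense open set over which $f$ is smooth and Theorem \ref{push}(2) holds. For $y\in Y^\circ$ we have
\begin{equation}\label{logdet}
\int\log\det c_x\,d\mu_y\le\log\det\int c_x\,d\mu_y\le\log\det\omega_\nu(y).
\end{equation}
Using Theorem \ref{sol}, \eqref{chain}, \eqref{logdet} and Proposition \ref{upper} with $\ep\to0$, we get
\begin{align*}
\log\W(X)=\int\log\rho_\mu\,d\mu&\le\log\W(F)+\int\log\rho_\nu\,d\nu\\
&\le\log\W(F)+\log\W(Y).
\end{align*}
So equality holds in \eqref{logdet} for almost every $y$. By strict concavity of $\log\det$ and continuity, $c_x=\omega_\nu(f(x))$ for every $x$ over $Y^\circ$.

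Let $\xi_1,\dots,\xi_d$ be the lifts of local coordinate vector fields on $Y^\circ$ that are orthogonal to the fibres. Berndtsson's formula \cite[Theorem 1.2]{B11}, for the line bundle $-K_X$, expresses $\omega_\nu-\int c_x\,d\mu_y$ in the direction $\partial/\partial t_a$ as $\langle(\Delta'+1)^{-1}\beta,\beta\rangle$. Here $\Delta'\ge0$ is a Laplacian on the fibre, and $\beta$ is the contraction of $\bar\partial\xi_a|_{X_y}$ with a nowhere vanishing section. Hence $\xi_a$ is holomorphic along the fibres.

The horizontal distribution is the kernel of the closed form $\omega_\mu-f^*\omega_\nu$, so it is integrable. The bracket $[\xi_a,\bar\xi_b]$ is then both horizontal and vertical, and so it vanishes. This says that $\xi_a$ is holomorphic in the horizontal directions too.

Thus the orthogonal projection of $T_X$ onto $\ker df$ is holomorphic over $Y^\circ$. It is bounded, so it extends holomorphically to $X$. Being holomorphic and self-adjoint, it is parallel. Since $X$ is simply connected, de Rham's theorem gives $X\cong F\times Y'$, and $f$ is the projection followed by a birational morphism $g:Y'\to Y$. By Theorem \ref{main}, $\W(Y')=\W(Y)$.

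Write $g^*(-K_Y)=-K_{Y'}+E$. Since $-K_{Y'}$ is ample, $E\ge0$ by the negativity lemma, and $g$ is an isomorphism if $E=0$. Suppose $E\ne0$. Then $\vol(-K_Y)\ge(-K_{Y'}+\eta E)^d>(-K_{Y'})^d$ for small $\eta>0$. So $H^0(-mK_{Y'})$ has codimension at least $cm^d$ in $H^0(-mK_Y)$, for some $c>0$ and all large $m$.

Let $v$ compute $\W(Y)$. For $s\in H^0(-mK_{Y'})$, the number $A(v)-v(s)/m$ is the log discrepancy of $v$ for the boundary $\frac1m\operatorname{div}(s)$, so it is the same on $Y'$ and on $Y^a$. Extend a compatible basis of $H^0(-mK_{Y'})$ to one of $H^0(-mK_Y)$. This adds at least $cm^d$ terms to $\sum_j e^{A(v)-v(s_j)/m}$, each bounded below by a positive constant. Hence $\W(Y')<\W(Y)$, a contradiction.
\end{proof}

\section{The anti-canonical numerical dimension}

For a pseudo-effective $\bQ$-Cartier divisor $P$ and an ample divisor $A$, put
\[
\nd(P)=\limsup_{m\to\infty}\frac{\log\vol(mP+A)}{\log m}.
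\]
For nef $P$ this is the usual numerical dimension. It does not depend on $A$, because on a variety of dimension $n$ we have
\begin{equation}\label{scale}
\vol(P+kA)\le k^n\vol(P+A)\qquad(k\ge1).
\end{equation}

\begin{theorem}\label{num}
Let $f:(X,\Delta)\to Y$ be an algebraic fibre space such that $K_X+\Delta$ and $K_Y$ are $\bQ$-Cartier and $(F,\Delta_F)$ is klt. Let $D$ be a $\bQ$-Cartier divisor on $Y$, put $L=-(K_X+\Delta)-f^*D$, and suppose that $\mathbf B_-(L)$ does not surject onto $Y$. Given ample divisors $A$ on $X$ and $H$ on $Y$, there is a constant $C$ such that
\[
\vol(L+\ep A)\le C\,\vol(L_F+\ep A_F)\,\vol(-K_Y-D+\ep H)
\]
for all $0\le\ep\le1$. In particular, $\nd(L)\le\nd(L_F)+\nd(-K_Y-D)$.
\end{theorem}

We will detect the volume on the base by multiplicities at many points.

\begin{lemma}\label{points}
Let $P$ be a big $\bQ$-divisor on a smooth projective variety $Z$ of dimension $d$. Let $U\subset Z$ be a dense open set and $\eta>0$. There is a nonempty finite set $S\subset U$ whose blow-up $\beta$, with exceptional divisor $E_S$, has the following property: if $s\ge0$ and $\beta^*P-sE_S$ is pseudo-effective, then $|S|\,s^d\le\vol(P)+\eta$.
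\end{lemma}

\begin{proof}
By Fujita approximation and \cite[Theorem 4.1]{BDPP}, on a smooth birational model of $Z$ there is an ample $\bQ$-divisor $M$ such that $M^d$ and $P\cdot M^{d-1}$ are as close to $\vol(P)$ as we wish. Let $S$ be the intersection of $d$ general members of a very ample system $|mM|$. It consists of $m^dM^d$ points, all in the locus where the model is isomorphic to an open subset of $U$. On the blow-up of $S$, the divisor $mM-E_S$ is free. Therefore
\[
0\le(P-sE_S)\cdot(mM-E_S)^{d-1}=m^{d-1}P\cdot M^{d-1}-s|S|.
\]
This gives $|S|s^d\le(P\cdot M^{d-1})^d/(M^d)^{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{num}]
The divisor $L_F$ is nef, and $-K_Y-D$ is pseudo-effective by \cite[Theorem 3.1]{Ch}. By \eqref{scale}, we may replace $A$ and $H$ by multiples. So we assume that $A$ is very ample and that $H-a^{-1}f_*(A^{r+1})$ is $\bQ$-effective, where $a=A_F^r$. By continuity we may take $\ep>0$ rational. Put $L_\ep=L+\ep A$.

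Take a resolution $\wt Y\to Y$ and a log resolution $\pi:\wt X\to X$ with a morphism $\wt f:\wt X\to\wt Y$. We omit pullbacks from the notation. Write $K_{\wt X}+\wt\Delta=K_X+\Delta+E$, where $\wt\Delta,E\ge0$ have no common component. Then $E$ is $\pi$-exceptional, and $(\wt X,\wt\Delta)$ is klt over the generic point of $Y$.

On the geometric generic fibre of $\wt f$, the effective divisors $\bQ$-linearly equivalent to $L_\ep$ have bounded degree, hence bounded multiplicities. So there is a rational number $0<\alpha<1$, independent of $\ep$, such that $(\wt X,\wt\Delta+\alpha G)$ is klt over the generic point of $Y$ for every effective $G\sim_\bQ L_\ep$. On $\wt Y$ define
\[
P_\ep=-K_{\wt Y}-D+a^{-1}\wt f_*\bigl(A^r\cdot(E+\ep A)\bigr).
\]
Let $U\subset Y$ be a dense open set over which $\wt Y\to Y$ is an isomorphism, $f$ is flat, $\wt f$ is smooth and $L_\ep$ is $f$-ample.

\emph{Claim.} Let $S\subset U$ be finite, with ideal $I_S$, and let $\beta:Y'\to\wt Y$ be its blow-up. Let $t\ge0$ be rational. If $mL_\ep$ has a nonzero section vanishing along $I_S^{mt}\cO_X$ for some $m$, then $\beta^*P_\ep-\alpha tE_S$ is pseudo-effective.

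To prove this, let $mG$ be the divisor of the section. The stable base locus of $L_\ep$ does not dominate $Y$. So for a general effective $G'\sim_\bQ L_\ep$, the pair $(\wt X,\wt\Delta+\alpha G+(1-\alpha)G')$ is klt over the generic point. The variety $X'=\wt X\times_{\wt Y}Y'$ is smooth, and $K_{X'/Y'}$ is the pullback of $K_{\wt X/\wt Y}$. On $X'$ the divisor
\[
\Theta=\wt\Delta+\alpha(G-tE_S)+(1-\alpha)G'
\]
is effective, and
\[
K_{X'/Y'}+\Theta\sim_\bQ E+\ep A-K_{\wt Y}-D-\alpha tE_S.
\]
On a general fibre, $\Theta$ is a klt boundary and this divisor is $\bQ$-effective. By the positivity of twisted relative pluricanonical bundles (\cite{BP}, \cite[Section 4.2]{PT}), these two conditions imply that $K_{X'/Y'}+\Theta$ is pseudo-effective. Intersecting with $A^r$ and pushing forward to $Y'$ preserves pseudo-effectivity. By base change, the resulting class is $a(\beta^*P_\ep-\alpha tE_S)$. This proves the claim.

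Taking $S=\emptyset$ shows that $P_\ep+\ep H$ is big. Since $\pi_*E=0$, pushing forward to $Y$ gives
\begin{equation}\label{base}
\vol(P_\ep+\ep H)\le\vol(-K_Y-D+2\ep H).
\end{equation}
Fix $\eta>0$, and choose $S$ by Lemma \ref{points} for $P_\ep+\ep H$. By flatness, vanishing along $I_S^{mt}\cO_X$ imposes at most
\[
\sum_{y\in S}\binom{mt+d-1}{d}h^0(X_y,mL_\ep)=\frac{m^n}{d!\,r!}\,|S|\,t^d\vol(L_\ep|_F)+o(m^n)
\]
conditions on sections of $mL_\ep$. So the claim applies whenever
\[
\binom nd|S|\,t^d\vol(L_\ep|_F)<\vol(L_\ep).
\]
For each such $t$, the lemma gives $|S|(\alpha t)^d\le\vol(P_\ep+\ep H)+\eta$. Taking the supremum over $t$ and letting $\eta\to0$, we get
\[
\vol(L_\ep)\le\binom nd\alpha^{-d}\vol(L_\ep|_F)\vol(P_\ep+\ep H).
\]
Together with \eqref{base} and \eqref{scale}, this proves the volume inequality. The statement on $\nd$ follows by taking $\ep=1/m$.
\end{proof}

\section{Further discussions and questions}

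\subsection{Examples.}
Corollary \ref{i-vol} can be viewed as a nonlinear form of Bogomolov's inequality.

\begin{example}
Let $X=\bP(\mathcal E)$ for a rank two bundle $\mathcal E$ on a del Pezzo surface $Y$. Then $(-K_X)^3=6K_Y^2+2(c_1(\mathcal E)^2-4c_2(\mathcal E))$. If $X$ is a K-semistable Fano threefold, the corollary says exactly that $c_1(\mathcal E)^2\le4c_2(\mathcal E)$.
\end{example}

The smoothness of $X$ in Theorem \ref{rigid} and the klt condition in Theorem \ref{num} are both needed.

\begin{example}\label{quot}
Let $X=(\bP^1)^3/\{\pm1\}$ and $Y=(\bP^1)^2/\{\pm1\}$, for the diagonal actions. Both are K\"ahler--Einstein, and the projection $X\to Y$ has general fibre $\bP^1$. We have $\vol(-K_X)=24=\vol(-K_{\bP^1\times Y})$. But $X$ has isolated singularities, so it is not $\bP^1\times Y$.
\end{example}

\begin{example}
Let $Y$ be an elliptic curve and $X=\bP(\cO\oplus M)$ with $\deg M>0$. Let $\Delta$ be the negative section. Then $(X,\Delta)$ is log canonical and $-(K_X+\Delta)$ is nef and big. The numerical dimensions on $X$, $F$ and $Y$ are $2$, $1$ and $0$.
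\end{example}

\subsection{Questions.}
We have treated equality only for manifolds with a soliton. Example \ref{quot} suggests what to expect in general.

\begin{question}
Let $(X,\Delta)$ be log Fano, and suppose that equality holds in Theorem \ref{i-main}. Is $(X,\Delta)$ a finite crepant quotient of a product, compatibly with $f$?
\end{question}

Weighted volumes are also defined for germs of Fano fibrations, where they include the normalized volumes of klt singularities \cite{SZ}. Our proof uses compactness and does not cover this case.

\begin{question}
Let $X\to Y\to Z$ be contractions with $X$ of Fano type over a germ $Z$. Is $\W(X/Z)\le\W(F)\,\W(Y/Z)$?
\end{question}

\end{document}
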